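\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\e{\mathrm{e}}
\def\k{\kappa}
\def\om{\omega}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\N{\mathcal{N}}
\def\Odr{\mathcal{O}}
\def\Di{\mathrm{D}}
\def\Ne{\mathrm{N}}
\def\di{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic shape of the impurity band in the Lifshitz model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Schr\"odinger operator in $\R^d$, $d\geqslant2$,
with identical attractive wells at the points of a Poisson process of
small intensity. The level of a single well then spreads into an
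impurity band, whose shape was discussed heuristically by Lifshitz in
1963. We prove that the rescaled integrated density of states has a
limit, independent of the well, and identify this limit. It is given by
the shortest cover of the Poisson points by monomers, dimers and odd
cycles. The same cover determines the sign and the exponential rate of
every level splitting for finitely many distant wells in general
position. Lifshitz's law for the depletion of the band centre holds for
the limit. At every fixed intensity, however, the density of states is
bounded away from zero near the centre, so there is no Lifshitz gap.}
\end{quote}

\section*{Introduction}

A standard model of a lightly doped semiconductor consists of identical
potential wells scattered in space with a small concentration $c$. If
one well has the level $E_0=-\k^2$, tunnelling spreads this level into a
narrow band. The only disorder is in the positions of the wells. The
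problem of finding the density of states in this band as $c\to0$ was
raised by Lifshitz \cite{L1}, \cite[Sec.~4]{L2}; see also the books
\cite{LGP}, \cite{SE}.

Lifshitz observed that the natural variable is
$c^{1/d}\ln(1/|E-E_0|)$, and he classified the states by the
nearest-neighbour relations between the wells. He also predicted a dip
at the centre of the band, now called the Lifshitz gap. The usual
argument, recalled for instance in \cite{R}, is that a level stays within
$\ep$ of $E_0$ only if its well lies in a void of radius proportional to
$\ln(1/\ep)$. For $d\geqslant2$ the probability of such a void is smaller
than any power of $\ep$, so the density of states should vanish at $E_0$.
These arguments are heuristic. Moreover, on the scale of the band each
well interacts with clusters of all sizes, and a classification by a few
nearest neighbours is only an approximation.

In dimension one the model with point wells can be treated by ordinary
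differential equations \cite{FL}, \cite{LGP}. For $d\geqslant2$ the
rigorous results on attractive Poisson potentials concern mainly the
limit $E\to-\infty$; see \cite{PF}, \cite{KP}, \cite{GHK} and the recent
papers \cite{KMN}, \cite{Na}. The closest result is the low concentration
expansion of Klopp \cite{Kl}. It holds in the sense of distributions, and
in its leading term the whole band appears as the atom $c\,\delta_{E_0}$.
Finitely many distant wells were studied in \cite{KS}, \cite{H},
\cite{B}, and the semiclassical counterpart in \cite{HS}. The asymptotic
formulas there describe the strongest tunnelling effects, whereas a
typical level of the band lies much closer to $E_0$ than the levels of
the tightest pair of wells. To our knowledge, neither the existence of a
limiting shape nor an exact formula for it has been established for any
$d\geqslant2$.

In this paper we solve this problem. We first treat $N$ distant wells in
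general position and find the sign and the exponential rate of all $N$
splittings. Both are read off from a minimal cover of the centres by
single points, pairs and odd cycles. Our main result is that the same
minimization problem for the Poisson process gives the exact limiting
shape of the band. We then show that the limit is asymmetric and that its
central part obeys the void law, with radius $\ln(1/\ep)/(2\k)$. Finally,
we prove that this law fails if $\ep\to0$ at fixed $c$: the density of
states has a positive lower bound near $E_0$.

We now describe the method and its sources. We use the block form of the
Birman--Schwinger operator, as in \cite{KS}, and rescale it by the dual
variables of the minimization problem. Such a rescaling was used for
perturbations of finite matrices by Akian, Bapat and Gaubert \cite{ABG}.
A link between random hopping and optimal dimer coverings was noted in
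the physics literature by Motrunich, Damle and Huse \cite{MDH}. The dual
variables are the radii of disjoint balls centred at the wells, a duality
studied by Eppstein \cite{E}. In our setting the triangle inequality
makes all the radii positive, and this suppresses all the non-resonant
channels at once. Lower bounds for the density of states go back to
Wegner \cite{W}; see also \cite{HM}, \cite{DGHKM}. They rely on monotone
dependence on random coupling constants, which the present model does not
have. We use instead a rearrangement of finitely many wells which forces
an eigenvalue across $E_0$ in every environment.

The paper has seven sections. The results are stated in the first one.
The second is concerned with optimal covers, and the third with finitely
many wells. The limiting shape is obtained in the fourth section and
analysed in the fifth. The sixth section contains the lower bound for the
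density of states, and the seventh gives examples.

\section{Setting of the problem and main results}

Let $d\geqslant2$, and let $W\in C^1(\R^d)$ be non-negative and supported
in the ball $\{|x|\leqslant a\}$. No symmetry of $W$ is assumed. We
suppose that $-\Delta-W$ has negative spectrum, and denote its lowest
eigenvalue by $E_0=-\k^2$, $\k>0$. For a locally finite family $X$ of
points in $\R^d$ we put
\[
V_X:=\sum_{x\in X}W(\cdot-x),\qquad H(X):=-\Delta-V_X.
\]
The Dirichlet and Neumann realizations of $H(X)$ in a cube $\La$ are
denoted by $H^\Di_\La(X)$ and $H^\Ne_\La(X)$. We write $n(H,E)$ for the
number of eigenvalues of $H$ in $(-\infty,E)$, counted with multiplicity.
We let $\La_K:=(-K/2,K/2)^d$, and $\om$ is the volume of the unit ball.

Let $X_c$ be the Poisson process of intensity $c>0$. For $E<0$ the
integrated density of states is
\begin{equation}\label{1.1}
\N_c(E):=\lim_{K\to\infty}K^{-d}\,\Ex\,n\big(H^\Di_{\La_K}(X_c),E\big).
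\end{equation}
The expectations are finite by Lemma~\ref{lm4.1} below. By
Dirichlet--Neumann bracketing the limit exists, and for every
$K\geqslant1$
\begin{equation}\label{1.2}
K^{-d}\,\Ex\,n\big(H^\Di_{\La_K}(X_c),E\big)\leqslant\N_c(E)\leqslant
K^{-d}\,\Ex\,n\big(H^\Ne_{\La_K}(X_c),E\big).
\end{equation}

To state the results we need a combinatorial problem. Let
$X=\{x_1,\ldots,x_N\}$ be a finite set and $r_{ij}:=|x_i-x_j|$. A
\emph{cover} $\pi$ of $X$ is a partition of $X$ into single points
(monomers), pairs (dimers), and unoriented cycles with an odd number
$\ell\geqslant3$ of vertices. The \emph{edges} of $\pi$ are its dimers
and the sides of its cycles. Let $m(\pi)$ be the number of monomers. For
$t>0$ the cost of $\pi$ is
\[
C_t(\pi):=t\,m(\pi)+2\sum_{\text{dimers}}r_{ij}
+\sum_{\text{sides of cycles}}r_{ij}.
\]
We also put
\begin{equation}\label{1.3}
\nu_-(\pi):=\#\{\text{dimers}\}+\sum_{\text{cycles}}
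\big(2\lfloor\ell/4\rfloor+1\big),\qquad
\nu_+(\pi):=\nu_-(\pi)+m(\pi).
\end{equation}

We call $X$ \emph{$t$-regular} if no three of its points are collinear
and distinct covers have distinct costs $C_t$. In this case there is a
unique cover of least cost. We call it \emph{optimal} and denote its
numbers (\ref{1.3}) by $\nu_\pm(X,t)$. For each $t$, almost every $X$ is
$t$-regular, and almost every $X$ is $t$-regular for all but finitely
many $t$ (Lemma~\ref{lm2.1}).

We begin with finitely many wells.

\begin{theorem}\label{th1.1}
If $X$ is $t$-regular, then for all sufficiently large $L$
\begin{equation}\label{1.4}
n\big(H(LX),E_0\pm\e^{-\k tL}\big)=\nu_\pm(X,t).
\end{equation}
Let $N\geqslant2$, and let $X$ be $t$-regular for all but finitely many
$t$. Then $\nu_+(X,t)$ and $\nu_-(X,t)$ equal the same constant $\nu$ for
large $t$. As $L\to+\infty$, the lowest $N$ eigenvalues of $H(LX)$
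satisfy
\begin{align*}
E_j&=E_0-\e^{-\k\tau_jL+o(L)},&\tau_j&:=\inf\{t:\nu_-(X,t)\geqslant j\},
&&1\leqslant j\leqslant\nu,\\
E_j&=E_0+\e^{-\k\tau_jL+o(L)},&\tau_j&:=\sup\{t:\nu_+(X,t)\geqslant j\},
&&\nu<j\leqslant N.
\end{align*}
\end{theorem}

Let $Y$ be the Poisson process of unit intensity. The next theorem is our
main result.

\begin{theorem}\label{th1.2}
For every $t>0$ the limits
\begin{equation}\label{1.5}
F_\pm(t):=\lim_{K\to\infty}K^{-d}\,\Ex\,\nu_\pm(Y\cap\La_K,t)
\end{equation}
exist, and the expression under the limit sign differs from $F_\pm(t)$ by
at most $2dt/K$. The integrated density of states satisfies
\begin{equation}\label{1.6}
\lim_{c\to0}\frac1c\,
\N_c\Big(E_0\pm\exp\big(-\k t\,c^{-1/d}\big)\Big)=F_\pm(t).
\end{equation}
\end{theorem}

The functions $F_\pm$ depend only on the dimension, so the well enters
(\ref{1.6}) only through $\k$. The difference $\Phi:=F_+-F_-$ is the
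density of monomers in the optimal cover. It is also the limiting number
of states per well within $\exp(-\k tc^{-1/d})$ of $E_0$.

\begin{theorem}\label{th1.3}
The functions $F_\pm$ have the following properties.
\begin{enumerate}
\item[(i)] $F_-$ is non-decreasing, $F_+$ is non-increasing, and
$0\leqslant F_-\leqslant F_+\leqslant1$. For $0<s<t$ we have
$|F_\pm(t)-F_\pm(s)|\leqslant1-(s/t)^d$. Moreover,
\[
\int_0^t\Phi(s)\di s=\lim_{K\to\infty}K^{-d}\,\Ex\min_\pi C_t(\pi),
\]
where the minimum is over the covers of $Y\cap\La_K$.
\item[(ii)] There is $\beta=\beta(d)>0$ such that, as $t\to0$,
\[
F_-(t)=\tfrac12\om t^d+\Odr(t^{2d}),\qquad
F_-(t)+F_+(t)=1-\beta t^{2d}+\Odr(t^{3d}).
\]
\item[(iii)] $\Phi(t)\leqslant\exp\big(-\om(t/2)^d\big)$ for all $t>0$,
and
\[
\ln\Phi(t)=-\om(t/2)^d+\Odr\big(t^{d-1}(\ln t)^{1/d}\big),
\qquad t\to+\infty.
\]
\end{enumerate}
\end{theorem}

By (ii) and (iii), the formula (\ref{1.6}) accounts for exactly one state
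per well, and no weight is lost at $t=0$ or $t=\infty$. A band symmetric
about $E_0$ would have $F_-+F_+=1$, so by (ii) the limit is asymmetric.
With $\ep=\exp(-\k tc^{-1/d})$, the leading term in (iii) corresponds to
the void law
\begin{equation}\label{1.7}
\N_c(E_0+\ep)-\N_c(E_0-\ep)\approx
c\exp\Big(-c\,\om\Big(\frac{\ln(1/\ep)}{2\k}\Big)^d\Big).
\end{equation}
This law is therefore correct on the logarithmic scale if first $c\to0$
and then $t\to\infty$. Our last theorem shows that it is false as
$\ep\to0$ at any fixed concentration.

\begin{theorem}\label{th1.4}
There are positive constants $\delta$, $\gamma$, $p$, $R$, depending only
on $W$ and $d$, such that for every $c>0$
\[
\N_c(E'')-\N_c(E')\geqslant\gamma\,c^p\,\e^{-cR^d}(E''-E'),
\qquad E_0-\delta\leqslant E'<E''\leqslant E_0+\delta.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{th1.4} excludes the vanishing of the density of states at
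$E_0$. We do not claim that its dependence on $c$ is sharp, and we do not
determine the value of $\ep$ at which (\ref{1.7}) ceases to hold.
\end{remark}

\section{Analysis of the optimal covers}

To a cover $\pi$ we assign the following numbers. We put $z_i=1$ for the
monomers, $z_{ij}=1$ for the dimers and $z_{ij}=1/2$ for the sides of the
cycles; all other $z_i$ and $z_{ij}=z_{ji}$ are zero. The numbers
$z_{ij}$ determine $\pi$, and
\begin{gather}
z_i\geqslant0,\qquad z_{ij}\geqslant0,\qquad
z_i+\sum_{j\neq i}z_{ij}=1,\label{2.1}\\
C_t(\pi)=t\sum_iz_i+2\sum_{i<j}r_{ij}z_{ij}.\label{2.2}
\end{gather}

\begin{lemma}\label{lm2.1}
For each $t>0$, almost every $X\in(\R^d)^N$ is $t$-regular. Almost every
$X$ is $t$-regular for all but finitely many $t$.
\end{lemma}

\begin{proof}
The configurations with a collinear triple form a null set. The
difference of the costs of two distinct covers is
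$\sum_{i<j}m_{ij}r_{ij}+mt$, where not all the $m_{ij}$ vanish. Fix
$t\geqslant0$. This difference is real analytic on the set of tuples of
distinct points, which is connected since $d\geqslant2$. It is not
identically zero. Indeed, if $m_{ij}\neq0$, it is not differentiable at a
tuple in which $x_i$ and $x_j$ coincide and no other points do. Hence it
vanishes only on a null set, which proves the first claim. The case $t=0$
shows that for almost every $X$ each difference vanishes for at most one
value of $t$.
\end{proof}

We call $u_1,\ldots,u_N$ \emph{admissible radii} for $\pi$ and $t$ if
\begin{equation}\label{2.3}
0<u_i\leqslant t/2,\qquad u_i+u_j\leqslant r_{ij}\quad(i\neq j),
\end{equation}
where $u_i=t/2$ exactly for the monomers, and $u_i+u_j=r_{ij}$ exactly
for the edges of $\pi$. In other words, the balls with centres $x_i$ and
radii $u_i$ do not overlap, and they touch exactly along the edges.

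\begin{lemma}\label{lm2.2}
If $X$ is $t$-regular, its optimal cover has admissible radii.
\end{lemma}

\begin{proof}
We minimize (\ref{2.2}) over the polytope (\ref{2.1}). By Balinski's
theorem \cite{Ba}, \cite[Ch.~7]{LP}, at each vertex of this polytope the
non-zero $z_{ij}$ equal $1$ on a matching and $1/2$ on disjoint odd
cycles. Thus every vertex comes from a cover, and the optimal cover $\pi$
is the only minimizer.

The dual problem is to maximize $2\sum u_i$ subject to
$u_i\leqslant t/2$ and $u_i+u_j\leqslant r_{ij}$. By the Goldman--Tucker
theorem \cite{GT}, there are primal and dual solutions for which a dual
inequality is strict if and only if the corresponding primal variable is
zero. This gives real numbers $u_i$ with all the required properties,
except possibly $u_i>0$.

Suppose that $u_j\leqslant0$. Then $x_j$ is not a monomer, so there is an
edge $\{j,k\}$, and $u_k=r_{jk}-u_j$. For $i\neq j,k$ the strict triangle
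inequality gives
\[
u_i\leqslant r_{ik}-u_k=r_{ik}-r_{jk}+u_j<r_{ij}.
\]
In particular $u_i+u_j<r_{ij}$, so $\{j,k\}$ is the only edge at $x_j$
and is a dimer. We replace $u_j$ by a small $\eta>0$ and $u_k$ by
$r_{jk}-\eta>0$. This decreases $u_k$, and $u_i+\eta<r_{ij}$ for
$i\neq j,k$. Hence all the equalities and strict inequalities are
preserved. After finitely many such steps all the radii are positive.
\end{proof}

\begin{lemma}\label{lm2.3}
Let $\pi$ be a cover, let $0<\eta\leqslant1$, and fix a sign $\pm$. Let
$\mathrm B$ be a real symmetric $N\times N$ matrix with
$\pm B_{ii}\in[\eta,\eta^{-1}]$ for the monomers,
$B_{ij}\in[\eta,\eta^{-1}]$ for the edges, and all other entries zero.
Then $\mathrm B$ has exactly $\nu_\pm(\pi)$ positive eigenvalues, and
$\|\mathrm B^{-1}\|\leqslant N!\,\eta^{-2N}$.
\end{lemma}

\begin{proof}
The matrix is block diagonal. The block of a dimer has determinant
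$-B_{ij}^2$ and one positive eigenvalue. In the determinant of the block
of an odd cycle only the two rotations of the cycle contribute, so this
determinant is twice the product of the $B_{ij}$ along the cycle. It does
not vanish while the entries are positive. We may therefore count the
positive eigenvalues with all these entries equal to one. The eigenvalues
are then $2\cos(2\pi j/\ell)$, $0\leqslant j<\ell$, and
$2\lfloor\ell/4\rfloor+1$ of them are positive. This proves the first
claim. We have also shown that $|\det\mathrm B|\geqslant\eta^N$, and
Cramer's rule gives the second claim.
\end{proof}

\begin{lemma}\label{lm2.4}
If $X'\subset X$ and both sets are $t$-regular, then
\[
0\leqslant\nu_\pm(X,t)-\nu_\pm(X',t)\leqslant\#(X\setminus X').
\]
\end{lemma}

\begin{proof}
Consider the matrix with off-diagonal entries $\e^{-Lr_{ij}}$ and
diagonal entries $\pm\e^{-Lt}$. We multiply it on both sides by the
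diagonal matrix with entries $\e^{Lu_i}$, where the $u_i$ are given by
Lemma~\ref{lm2.2}. As $L\to+\infty$, the product tends to the matrix of
Lemma~\ref{lm2.3} with $\eta=1$. So for large $L$ the original matrix has
$\nu_\pm(X,t)$ positive eigenvalues. The matrix for $X'$ is a principal
submatrix of it, and the lemma follows from Cauchy's interlacing theorem.
\end{proof}

\section{Reduction of the eigenvalue count to a finite matrix}

In this section $X$, $t$ and $K$ are fixed. The letters $C$ and $\alpha$
denote positive constants independent of $L$.

\begin{lemma}\label{lm3.1}
Let $\pi$ be a cover of $X\subset\La_K$ which has admissible radii for
$t$. Let $q$ be the number of points of $X$ at distance at most $t/2$
from $\partial\La_K$, and put $E:=E_0\pm\e^{-\k tL}$. Then for all
sufficiently large $L$
\begin{gather}
n\big(H(LX),E\big)=\nu_\pm(\pi),\label{3.1}\\
\big|n\big(H^{\sharp}_{\La_{KL}}(LX),E\big)-\nu_\pm(\pi)\big|
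\leqslant2q,\qquad\sharp=\Di,\Ne.\label{3.2}
\end{gather}
\end{lemma}

\begin{proof}
We use the Birman--Schwinger principle. Let $H_0$ be the non-negative
Laplacian in $\R^d$ or in a cube, let $V\geqslant0$ be bounded and
compactly supported, and let $E<0$. Then $n(H_0-V,E)$ is the number of
eigenvalues of $V^{1/2}(H_0-E)^{-1}V^{1/2}$ greater than one.

\emph{One well.} Let $w:=W^{1/2}$ and $\mathfrak h:=L_2(\{W>0\})$. The
operator $\mathcal K(E):=w(-\Delta-E)^{-1}w$ in $\mathfrak h$ is compact,
analytic in $E<0$, and has a positive kernel. Its largest eigenvalue
$\mu(E)$ is therefore simple, with a positive normalized eigenfunction
$f=f_E$ depending continuously on $E$. The Birman--Schwinger principle
gives $\mu(E_0)=1$. Also,
$\mu'(E_0)=\|(-\Delta-E_0)^{-1}wf_{E_0}\|^2>0$. Hence
\begin{equation}\label{3.3}
\mu(E)-1=\pm\mu'(E_0)\,\e^{-\k tL}\big(1+o(1)\big),\qquad L\to+\infty,
\end{equation}
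and the rest of the spectrum of $\mathcal K(E)$ lies below $1-C^{-1}$.

\emph{The whole space.} Let $g(x-y)$ be the kernel of
$(-\Delta-E)^{-1}$. For $|x|\geqslant1$ the function $g(x)$ is bounded
above and below by positive multiples of
$|x|^{-(d-1)/2}\e^{-\sqrt{-E}|x|}$. Note that $L(\sqrt{-E}-\k)\to0$.

For large $L$ the wells have disjoint supports. The Birman--Schwinger
operator of $H(LX)$ is then unitarily equivalent, up to a zero summand,
to a block operator $T$ in $\mathfrak h^N$. Its diagonal blocks are
$\mathcal K(E)$, and for $i\neq j$ the block $T_{ij}$ has the kernel
\[
w(\xi)\,g\big(Lx_i+\xi-Lx_j-\xi'\big)\,w(\xi').
\]
Since $wf\geqslant0$ and $\int wf\geqslant C^{-1}$, we have
\begin{equation}\label{3.4}
C^{-1}L^{-(d-1)/2}\e^{-\k Lr_{ij}}\leqslant(T_{ij}f,f)
\leqslant\|T_{ij}\|\leqslant C\e^{-\k Lr_{ij}}.
\end{equation}

Let $P_i$ be the orthogonal projection onto $f$ in the $i$-th copy of
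$\mathfrak h$. We put
\[
P:=\sum_iP_i,\qquad Q:=I-P,\qquad S:=Q+\sum_i\e^{\k Lu_i}P_i.
\]
The operator $S$ is self-adjoint and invertible. Hence $T-I$ and
$S(T-I)S$ have the same number of positive eigenvalues. We examine the
three parts of the latter operator.

The part $PS(T-I)SP$ is the $N\times N$ matrix with the entries
\[
\e^{2\k Lu_i}\big(\mu(E)-1\big)\quad\text{on the diagonal},\qquad
\e^{\k L(u_i+u_j)}(T_{ij}f,f)\quad\text{off the diagonal}.
\]
By (\ref{2.3}), (\ref{3.3}) and (\ref{3.4}), the entries which belong
neither to a monomer nor to an edge are $\Odr(\e^{-\alpha L})$. For large
$L$ the other entries form a matrix $\mathrm B$ as in Lemma~\ref{lm2.3},
with $\eta=L^{-d}$.

In the part $PS(T-I)SQ$ the diagonal blocks vanish, because $f$ is an
eigenfunction of $\mathcal K(E)$. The block with indices $i\neq j$ has
norm at most
\[
C\e^{\k L(u_i-r_{ij})}\leqslant C\e^{-\k Lu_j}.
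\]
This is $\Odr(\e^{-\alpha L})$, since the radii are positive.

The part $Q(T-I)Q$ differs by $\Odr(\e^{-\alpha L})$ from its block
diagonal part $D$, and $D\leqslant-C^{-1}$ on the range of $Q$.

We conclude that, in operator norm,
\begin{equation}\label{3.5}
S(T-I)S=\mathrm B\oplus D+\Odr(\e^{-\alpha L}).
\end{equation}
By Lemma~\ref{lm2.3}, the operator $\mathrm B\oplus D$ has
$\nu_\pm(\pi)$ positive eigenvalues, and its spectrum is at distance at
least $L^{-C}$ from zero. An exponentially small perturbation does not
change the number of positive eigenvalues. This proves (\ref{3.1}).

\emph{The cube.} For large $L$ the supports of all wells lie in
$\La_{KL}$. The Green function of this cube is
$\sum_\sigma\epsilon_\sigma g(x-\sigma y)$. Here $\sigma$ runs over the
group generated by the reflections in the faces, $\epsilon_\sigma=1$ in
the Neumann case, and $\epsilon_\sigma=\det\sigma$ in the Dirichlet case.
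So $T$ is replaced by $T+T'$, where $T'$ collects the terms with
$\sigma\neq\mathrm{id}$.

Let $\rho_i:=\dist(x_i,\partial\La_K)$. For $\sigma\neq\mathrm{id}$ the
points $Lx_i$ and $\sigma(Lx_j)$ lie in different cubes of the reflected
tiling. Their distance is therefore at least $L(\rho_i+\rho_j)$. Each
cube contains one image of $Lx_j$, and summation over $\sigma$ gives
\begin{equation}\label{3.6}
\|T'_{ij}\|\leqslant C\e^{-\k L(\rho_i+\rho_j)}
\qquad\text{for all }i,j.
\end{equation}

Let $P_0$ be the sum of the $q$ projections $P_i$ with
$\rho_i\leqslant t/2$, and let $T'':=(I-P_0)T'(I-P_0)$. The $i$-th block
of $S(I-P_0)$ has norm at most one if $\rho_i\leqslant t/2$. Otherwise
its norm is $\e^{\k Lu_i}$, with $u_i\leqslant t/2<\rho_i$. By
(\ref{3.6}) we get $\|ST''S\|=\Odr(\e^{-\alpha L})$. Thus (\ref{3.5})
remains true with $T+T''$ in place of $T$, and $T+T''-I$ has
$\nu_\pm(\pi)$ positive eigenvalues. The rank of $T'-T''$ is at most
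$2q$, and (\ref{3.2}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1.1}]
The identity (\ref{1.4}) follows from Lemmas~\ref{lm2.2} and~\ref{lm3.1}.
It implies that, along the regular values of $t$, the function
$\nu_-(X,t)$ is non-decreasing and $\nu_+(X,t)$ is non-increasing.

For $t<\min r_{ij}$ the optimal cover consists of monomers, so $\nu_-=0$
and $\nu_+=N$. For $N\geqslant2$ there are covers without monomers, and
for large $t$ the shortest of them is optimal. Then $\nu_-=\nu_+=\nu$.
Hence $0<\tau_j<\infty$ for all $j$. Applying (\ref{1.4}) with regular
values of $t$ on either side of $\tau_j$ and arbitrarily close to it, we
obtain the asymptotics of $E_j$.
\end{proof}

\section{Proof of Theorem~\ref{th1.2}}

We need a bound which is uniform in the positions of the wells.

\begin{lemma}\label{lm4.1}
Let $K\geqslant1$, $E<0$, and let $M$ be the number of points of $X$ in
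$\La_{K+2a}$. Then
\[
n\big(H^\Di_{\La_K}(X),E\big)\leqslant n\big(H^\Ne_{\La_K}(X),E\big)
\leqslant C(1+M)^{1+d/2},
\]
where $C$ depends only on $W$ and $d$.
\end{lemma}

\begin{proof}
We cut $\La_K$ into equal cubes with side between $1$ and $2$, and impose
the Neumann condition on each. A cube on which $V_X=0$ contributes no
negative eigenvalue. There are at most $CM$ other cubes. On each of them
$V_X\leqslant M\max W$, so each contributes at most $C(1+M)^{d/2}$
negative eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1.2}]
We put $L:=c^{-1/d}$, so that $X_c$ has the same law as $LY$. We fix $t$
and $K$, and write $E:=E_0\pm\e^{-\k tL}$. The cube $\La_{KL}$ has volume
$K^d/c$. For large $L$ the inequalities (\ref{1.2}) therefore give
\begin{equation}\label{4.1}
K^{-d}\,\Ex\,n\big(H^\Di_{\La_{KL}}(LY),E\big)\leqslant\frac{\N_c(E)}{c}
\leqslant K^{-d}\,\Ex\,n\big(H^\Ne_{\La_{KL}}(LY),E\big).
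\end{equation}

Almost surely $Y\cap\La_K$ is $t$-regular and no point of $Y$ lies on
$\partial\La_K$. For such a realization and for large $L$, the potential
in $\La_{KL}$ comes only from the points of $Y\cap\La_K$. By
Lemmas~\ref{lm2.2} and~\ref{lm3.1}, both counting functions in
(\ref{4.1}) then differ from $\nu_\pm(Y\cap\La_K,t)$ by at most $2q$.
Here $q$ is the number of points of $Y\cap\La_K$ within $t/2$ of the
boundary, so that $\Ex\,q\leqslant dtK^{d-1}$.

The threshold for $L$ depends on the realization. However, by
Lemma~\ref{lm4.1} both counting functions are bounded by the integrable
variable $C(1+\#(Y\cap\La_{K+2}))^{1+d/2}$ for all $L$ beyond a
non-random value. We may thus apply Fatou's lemma on both sides of
(\ref{4.1}). Writing $a_K:=K^{-d}\,\Ex\,\nu_\pm(Y\cap\La_K,t)$, we obtain
\[
a_K-\frac{2dt}{K}\leqslant\liminf_{c\to0}\frac{\N_c(E)}{c}\leqslant
\limsup_{c\to0}\frac{\N_c(E)}{c}\leqslant a_K+\frac{2dt}{K}.
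\]
The two middle terms do not depend on $K$, and $K$ is arbitrary. Hence
they coincide, and their common value differs from $a_K$ by at most
$2dt/K$. This proves both (\ref{1.5}) and (\ref{1.6}).
\end{proof}

\section{Asymptotics for the functions $F_\pm$}

This section contains the proof of Theorem~\ref{th1.3}. The expected
numbers of points, pairs and triples are computed by the Mecke formula
for the Poisson process. The $u_x$ are the radii of Lemma~\ref{lm2.2} for
the set $Y\cap\La_K$.

\begin{proof}[Proof of (i)]
The monotonicity follows from (\ref{1.6}), and the bounds follow from
$0\leqslant\nu_-\leqslant\nu_+\leqslant N$.

Let $\lambda:=(s/t)^d$. We form $Y'$ by keeping each point of $Y$
independently with probability $\lambda$. Then $(s/t)Y'$ is a Poisson
process of unit intensity. The numbers $\nu_\pm(X,t)$ do not change when
$X$ and $t$ are dilated by the same factor. Hence
$K^{-d}\,\Ex\,\nu_\pm(Y'\cap\La_K,t)\to\lambda F_\pm(s)$, and
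Lemma~\ref{lm2.4} yields
\[
0\leqslant F_\pm(t)-\lambda F_\pm(s)\leqslant1-\lambda.
\]
Since $0\leqslant F_\pm(s)\leqslant1$, this gives
$|F_\pm(t)-F_\pm(s)|\leqslant1-\lambda$.

For almost every finite $X$, the function $t\mapsto\min_\pi C_t(\pi)$ is
continuous and piecewise affine. It vanishes at $t=0$, and its slope is
$\nu_+(X,t)-\nu_-(X,t)$. The integral formula follows by dominated
convergence.
\end{proof}

\begin{proof}[Proof of (ii)]
We join two points if their distance is at most $t$, and call the
connected components of this graph clusters. By (\ref{2.3}), the edges of
the optimal cover have length at most $t$. So the optimal cover is the
union of the optimal covers of the clusters. A point in a cluster with
more than $j$ points has at least $j$ other points within distance $jt$.
The density of such points is therefore $\Odr(t^{jd})$.

A one-point cluster is a monomer, and a two-point cluster is almost
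surely a dimer. The density of two-point clusters is
$\frac12\om t^d+\Odr(t^{2d})$. This gives the formula for $F_-$.

Monomers and dimers contribute nothing to $\nu_++\nu_--N$. A cycle
contributes $+1$ if $\ell\equiv1$ and $-1$ if $\ell\equiv3\pmod4$. Hence,
up to $\Odr(t^{3d})$, the quantity $1-F_--F_+$ is the density of the
three-point clusters whose optimal cover is a triangle. This density is
$\beta t^{2d}(1+\Odr(t^d))$, where $6\beta$ is the measure of the set of
pairs $(x,y)$ for which the triangle is the optimal cover of $\{0,x,y\}$
at $t=1$. This set is bounded. It contains almost every pair for which
the triangle is close to an equilateral one with side $1/2$. Thus
$0<\beta<\infty$.
\end{proof}

\begin{proof}[Proof of (iii)]
We may ignore the points within $2t$ of $\partial\La_K$, because their
proportion tends to zero as $K\to\infty$.

A monomer $x$ has $u_x=t/2$, and all the other radii are positive. So no
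other point lies within distance $t/2$ of $x$. This event has probability
$\exp(-\om(t/2)^d)$, which proves the upper bound.

For the lower bound let $t$ be large, and define $s\leqslant t/2$ by
$\om s^d=2\ln(2\om t^d)$. Suppose that
\begin{enumerate}
\item[(a)] no other point lies within distance $t/2+s$ of $x$;
\item[(b)] each point $y\neq x$ with $|y-x|\leqslant t$ has another point
within distance $s$.
\end{enumerate}
For the points in (b) we have $u_y<s$, so
$u_x+u_y<t/2+s\leqslant|x-y|$. For $|y-x|>t$ we have
$u_x+u_y\leqslant t<|x-y|$. Hence no edge ends at $x$, and $x$ is a
monomer.

The probability of (a) is $\exp(-\om(t/2+s)^d)$. Given (a), the points
outside the empty ball form a Poisson process. If $y$ is outside this
ball, so is at least half of the ball with centre $y$ and radius $s$. The
conditional expectation of the number of points violating (b) is thus at
most $\om t^d\exp(-\om s^d/2)=1/2$. Therefore
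\[
\Phi(t)\geqslant\tfrac12\exp\big(-\om(t/2+s)^d\big).
\]
Since $s=\Odr((\ln t)^{1/d})$, this completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th1.4}}

A distant pair of wells has one eigenvalue below $E_0$, and so does a
distant triangle. Regrouping many triangles into pairs should therefore
push eigenvalues down across $E_0$. We have to show that the surrounding
wells, which may be resonant at the same energy, cannot cancel this
effect. In this section the configurations are ordered tuples, and
repeated points are allowed.

\begin{lemma}\label{lm6.1}
There are $\delta\in(0,\k^2)$, $\ep>0$, $R>2a$, an integer $p$ and tuples
$X^0,X^1\in(\R^d)^p$ with the following properties. Let
$\zeta\in(\R^d)^p$ with all $|\zeta_i|\leqslant\ep$. Then the points of
$X^0+\zeta$ and $X^1+\zeta$ lie in $\La_{R-2a}$, and
\[
n\big(H^\Di_\La((X^1+\zeta)\cup Z),E\big)\geqslant
n\big(H^\Di_\La((X^0+\zeta)\cup Z),E\big)+1
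\]
for every cube $\La\supset\La_R$, every locally finite
$Z\subset\R^d\setminus\La_R$, and every $E$ with
$|E-E_0|\leqslant\delta$.
\end{lemma}

\begin{proof}
\emph{The cells.} Let $X_2$ be a pair of points at distance $1$, and let
$X_3$ be an equilateral triangle with side $1$, both in the unit ball.
For $t=2$ the radii $u_i=1/2$ are admissible for the dimer $X_2$ and for
the cycle $X_3$. We apply Lemma~\ref{lm3.1} with $K=6$, so that $q=0$. We
fix a large integer $L>a+1$ and put $l:=6L$, $2\delta:=\e^{-2\k L}<\k^2$.
Then
\[
n\big(H^\Di_{\La_l}(LX_2),E_0-2\delta\big)=1,\qquad
n\big(H^\Ne_{\La_l}(LX_3),E_0+2\delta\big)=1.
\]
A translate of $\La_l$ will be called a cell. We choose $\ep\leqslant1$
so that $3\ep\max|\nabla W|\leqslant\delta$ and so that
$W\geqslant w_0>0$ on some ball of radius $2\ep$.

Let $|E-E_0|\leqslant\delta$, and displace each well by at most $\ep$.
The wells stay supported in their cell, and the potential changes by at
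most $\delta$. So a Dirichlet cell with the pair has at least one
eigenvalue below $E$, and a Neumann cell with the triangle has at most
one.

\emph{The two configurations.} Let $M$ be a large integer; the constants
$C$ below do not depend on it. The cube $\La_{Ml}$ consists of $M^d$
cells. We surround it by the frame $G:=\La_{Ml+4}\setminus\La_{Ml}$. We
take Lipschitz functions $\chi_1$, $\chi_2$ with $\chi_1^2+\chi_2^2=1$
such that $\chi_2=0$ in $\La_{Ml+1}$, $\chi_1=0$ outside $\La_{Ml+3}$,
and
\[
|\nabla\chi_1|^2+|\nabla\chi_2|^2\leqslant b\,\mathbf 1_G,
\]
with $b$ independent of $M$.

We cover $G$ by at most $CM^{d-1}$ balls of radius $\ep$ centred in $G$.
For each ball we place $\lceil b/w_0\rceil$ wells at one point, chosen so
that each well has depth at least $w_0$ on the concentric ball of radius
$2\ep$. These wells are centred within distance $a$ of $G$. After any
displacements of size at most $\ep$, the sum of their profiles is at
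least $b\,\mathbf 1_G$.

The tuple $X^1$ consists of these frame wells and of one pair $LX_2$ in
each cell. Repeating at most two frame wells, we make their total number
$p$ divisible by $3$. Then $p\leqslant2M^d+CM^{d-1}$, so
$p/3\leqslant M^d$ for large $M$. The tuple $X^0$ consists of triangles
$LX_3$ placed in $p/3$ of the cells. We put $R:=Ml+4a+8$. All the
displaced points then lie in $\La_{R-2a}$, and $V_Z=0$ in $\La_{Ml+4}$.

\emph{The comparison.} We introduce two Dirichlet operators,
\begin{align*}
H_{\rm out}&:=-\Delta-V_Z-b\,\mathbf 1_G&&\text{in }
\La\setminus\overline{\La_{Ml}},\\
H_{\rm in}&:=-\Delta-V_{X^0+\zeta}-b\,\mathbf 1_G&&\text{in }\La_{Ml+4}.
\end{align*}
For $X^1$ we impose the Dirichlet condition on the boundaries of all the
cells. Since $V_{X^1+\zeta}\geqslant b\,\mathbf 1_G$, the minimax
principle gives
\begin{equation}\label{6.1}
n\big(H^\Di_\La((X^1+\zeta)\cup Z),E\big)\geqslant M^d+n(H_{\rm out},E).
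\end{equation}

For $X^0$ we use the IMS localization formula
\[
\|\nabla v\|^2=\sum_{j=1}^2\big(\|\nabla(\chi_jv)\|^2
-\|v\nabla\chi_j\|^2\big).
\]
It shows that the quadratic form of $H^\Di_\La((X^0+\zeta)\cup Z)$ at $v$
is at least the form of $H_{\rm in}\oplus H_{\rm out}$ at
$(\chi_1v,\chi_2v)$. The map $v\mapsto(\chi_1v,\chi_2v)$ is an isometry
in $L_2$. Hence
\begin{equation}\label{6.2}
n\big(H^\Di_\La((X^0+\zeta)\cup Z),E\big)\leqslant
n(H_{\rm in},E)+n(H_{\rm out},E).
\end{equation}

To estimate $n(H_{\rm in},E)$, we cut $\La_{Ml+4}$ into the cells and at
most $CM^{d-1}$ unit cubes in the frame, with Neumann conditions. An
empty cell contributes nothing, a cell with a triangle contributes at
most one eigenvalue, and a unit cube contributes at most $C$. Thus
\[
n(H_{\rm in},E)\leqslant p/3+CM^{d-1}\leqslant\tfrac23M^d+CM^{d-1}.
\]
The only term depending on $Z$ is the same in (\ref{6.1}) and
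(\ref{6.2}). So the two counting functions differ by at least
$\frac13M^d-CM^{d-1}$, which is at least one for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1.4}]
Let $\varphi\in C_0^\infty(E',E'')$ with $0\leqslant\varphi\leqslant1$,
and put $\Psi(\lambda):=\int_\lambda^\infty\varphi$. For $\La$, $Z$,
$\zeta$ as in Lemma~\ref{lm6.1} and $s\in[0,1]$ we set
\[
X^s:=(1-s)X^0+sX^1,\qquad H_s:=H^\Di_\La\big((X^s+\zeta)\cup Z\big).
\]
We have
\[
\Tr\Psi(H_s)=\int\varphi(E)\,n(H_s,E)\di E,\qquad
\frac{\mathrm d}{\mathrm ds}\Tr\Psi(H_s)
=-\Tr\big(\varphi(H_s)\,\partial_sH_s\big).
\]
The derivative $\partial_sH_s$ is the multiplication by a function which
vanishes outside $\La_R$ and is bounded by a constant $C_1$ depending
only on $W$ and $d$. We introduce the non-negative quantity
\[
\Theta(X):=\Tr\big(\mathbf 1_{\La_R}\varphi(H^\Di_\La(X))\big).
\]
Lemma~\ref{lm6.1} now yields
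\begin{equation}\label{6.3}
\int\varphi\leqslant\Tr\Psi(H_1)-\Tr\Psi(H_0)\leqslant
C_1\int_0^1\Theta\big((X^s+\zeta)\cup Z\big)\di s.
\end{equation}

We take $Z:=X_c\setminus\La_R$, which is independent of $X_c\cap\La_R$,
and keep only the event that $\La_R$ contains exactly $p$ points. For
every $s$ this gives
\begin{align*}
\Ex\,\Theta(X_c)&\geqslant\e^{-cR^d}\,\frac{c^p}{p!}
\int_{(\La_R)^p}\Ex\,\Theta(y\cup Z)\di y\\
&\geqslant\e^{-cR^d}\,\frac{c^p}{p!}
\int_{\max|\zeta_i|\leqslant\ep}
\Ex\,\Theta\big((X^s+\zeta)\cup Z\big)\di\zeta.
\end{align*}
We integrate in $s$ and use (\ref{6.3}) to obtain
\begin{equation}\label{6.4}
\Ex\,\Theta(X_c)\geqslant\gamma R^d\,c^p\,\e^{-cR^d}\int\varphi,\qquad
\gamma:=\frac{(\om\ep^d)^p}{p!\,C_1R^d}.
\end{equation}

Now let $\La=\La_{kR}$ with an integer $k$. By translation invariance,
(\ref{6.4}) holds with $\La_R$ replaced by any of the $k^d$ cubes of side
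$R$ which tile $\La$. Summing these inequalities, we find
\begin{align*}
\Ex\,n\big(H^\Di_\La(X_c),E''\big)-\Ex\,n\big(H^\Di_\La(X_c),E'\big)
&\geqslant\Ex\Tr\varphi\big(H^\Di_\La(X_c)\big)\\
&\geqslant\gamma\,(kR)^d\,c^p\,\e^{-cR^d}\int\varphi.
\end{align*}
It remains to divide by $(kR)^d$, let $k\to\infty$, and let $\varphi$
increase to the indicator function of $(E',E'')$.
\end{proof}

\section{Examples}

We illustrate Theorem~\ref{th1.1} by three small clusters. The terms
$o(L)$ in the exponents are omitted.

\textbf{1. Three wells.} Let the points be non-collinear, with
$r_{12}<r_{13}<r_{23}$, and put $\tau:=r_{13}+r_{23}-r_{12}$. The optimal
cover consists of three monomers for $t<r_{12}$. It consists of the dimer
$\{1,2\}$ and a monomer for $r_{12}<t<\tau$, and it is the triangle for
$t>\tau$. Hence
\[
E_1=E_0-\e^{-\k r_{12}L},\qquad E_2=E_0+\e^{-\k\tau L},\qquad
E_3=E_0+\e^{-\k r_{12}L}.
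\]
The middle level always lies above $E_0$, which is the source of the
asymmetry in Theorem~\ref{th1.3}(ii). Since $\tau<2r_{13}$, its shift is
exponentially larger than the second order shift $\e^{-2\k r_{13}L}$ due
to the nearest neighbour.

\textbf{2. A chain of four wells.} Take four points in general position,
close to collinear points with the consecutive distances $1.1$, $1$,
$1.1$. The dimer $\{2,3\}$ appears at $t=r_{23}$. At
$t=r_{12}+r_{34}-r_{23}$ it is replaced by the two dimers $\{1,2\}$ and
$\{3,4\}$. The four eigenvalues are
\[
E_0\pm\e^{-\k r_{23}L},\qquad E_0\pm\e^{-\k(r_{12}+r_{34}-r_{23})L}.
\]
Thus two mutually nearest neighbours need not remain partners as $t$
grows.

\textbf{3. A ring of wells.} Let $X$ be the set of vertices of a regular
polygon with side $1$ and an odd number $\ell$ of vertices. The radii
$u_i=1/2$ are admissible for the boundary cycle for every $t>1$. By
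Lemma~\ref{lm3.1}, exactly $2\lfloor\ell/4\rfloor+1$ of the $\ell$ levels
lie below $E_0$ for large $L$, whatever the shape of the well. A triangle
has one level below $E_0$ and two above, while a pentagon has three below
and two above.

\begin{thebibliography}{99}

\bibitem{ABG} M.~Akian, R.~Bapat, S.~Gaubert. Perturbation of eigenvalues
of matrix pencils and the optimal assignment problem. C.~R. Math. Acad.
Sci. Paris 339 (2004), 103--108.

\bibitem{Ba} M.~L.~Balinski. Integer programming: methods, uses,
computation. Management Sci. 12 (1965), 253--313.

\bibitem{B} D.~Borisov. Distant perturbations of the Laplacian in a
multi-dimensional space. Ann. Henri Poincar\'e 8 (2007), 1371--1399.

\bibitem{DGHKM} A.~Dietlein, M.~Gebert, P.~D.~Hislop, A.~Klein,
P.~M\"uller. A bound on the averaged spectral shift function and a lower
bound on the density of states for random Schr\"odinger operators on
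$\R^d$. Int. Math. Res. Not. (2018), 6673--6697.

\bibitem{E} D.~Eppstein. Maximizing the sum of radii of disjoint balls or
disks. J.~Comput. Geom. 8 (2017), 316--339.

\bibitem{FL} H.~L.~Frisch, S.~P.~Lloyd. Electron levels in a
one-dimensional random lattice. Phys. Rev. 120 (1960), 1175--1189.

\bibitem{GHK} F.~Germinet, P.~D.~Hislop, A.~Klein. Localization at low
energies for attractive Poisson random Schr\"odinger operators.
arXiv:math-ph/0603035.

\bibitem{GT} A.~J.~Goldman, A.~W.~Tucker. Theory of linear programming.
In: Linear Inequalities and Related Systems, Princeton Univ. Press, 1956,
53--97.

\bibitem{H} E.~M.~Harrell. Double wells. Commun. Math. Phys. 75 (1980),
239--261.

\bibitem{HS} B.~Helffer, J.~Sj\"ostrand. Multiple wells in the
semi-classical limit~I. Commun. Partial Differential Equations 9 (1984),
337--408.

\bibitem{HM} P.~D.~Hislop, P.~M\"uller. A lower bound for the density of
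states of the lattice Anderson model. Proc. Amer. Math. Soc. 136 (2008),
2887--2893.

\bibitem{KMN} M.~Kaminaga, T.~Mine, F.~Nakano. Integrated density of
states for the Poisson point interactions on $\R^3$. arXiv:2406.02256.

\bibitem{KS} M.~Klaus, B.~Simon. Binding of Schr\"odinger particles
through conspiracy of potential wells. Ann. Inst. H.~Poincar\'e A 30
(1979), 83--87.

\bibitem{Kl} F.~Klopp. A low concentration asymptotic expansion for the
density of states of a random Schr\"odinger operator with Poisson
disorder. J.~Funct. Anal. 145 (1997), 267--295.

\bibitem{KP} F.~Klopp, L.~Pastur. Lifshitz tails for random Schr\"odinger
operators with negative singular Poisson potential. Commun. Math. Phys.
206 (1999), 57--103.

\bibitem{L1} I.~M.~Lifshitz. Structure of the energy spectrum of impurity
bands in disordered solid solutions. Sov. Phys. JETP 17 (1963), 1159.

\bibitem{L2} I.~M.~Lifshitz. Energy spectrum structure and quantum states
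of disordered condensed systems. Sov. Phys. Usp. 7 (1965), 549--573.

\bibitem{LGP} I.~M.~Lifshits, S.~A.~Gredeskul, L.~A.~Pastur. Introduction
to the Theory of Disordered Systems. Wiley, 1988.

\bibitem{LP} L.~Lov\'asz, M.~D.~Plummer. Matching Theory. North-Holland,
1986.

\bibitem{MDH} O.~Motrunich, K.~Damle, D.~A.~Huse. Particle-hole symmetric
localization in two dimensions. Phys. Rev. B 65 (2002), 064206.

\bibitem{Na} Y.~Nakagawa. Asymptotics of the IDS for Schr\"odinger
operators with singular potentials and Gibbs point processes.
arXiv:2605.22023.

\bibitem{PF} L.~Pastur, A.~Figotin. Spectra of Random and Almost-Periodic
Operators. Springer, 1992.

\bibitem{R} M.~E.~Raikh. Lifshitz model in the presence of spin-orbit
coupling. arXiv:2307.01971.

\bibitem{SE} B.~I.~Shklovskii, A.~L.~Efros. Electronic Properties of
Doped Semiconductors. Springer, 1984.

\bibitem{W} F.~Wegner. Bounds on the density of states in disordered
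systems. Z.~Phys. B 44 (1981), 9--15.

\end{thebibliography}

\end{document}
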